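# A short proof of the joint continuity of the local times of fractional Brownian sheets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $B^H$ be an $(N,d)$-fractional Brownian sheet with index $H\in(0,1)^N$, and let $Q=\sum_{\ell=1}^N H_\ell^{-1}$. Ayache, Wu and Xiao (*Ann. Inst. H. Poincaré Probab. Statist.* **44** (2008)) proved that $B^H$ has jointly continuous local times when $d<Q$. We give a short, self-contained proof of their theorem. The dependence structure of the sheet is handled by one application of the Cauchy–Schwarz inequality, which pairs the index $H_\ell$ with $1-H_\ell$.

The same argument shows that the local times are Hölder smooth of every order less than $(Q-d)/2$ in the space variable.

## 1. Introduction

Fix $H=(H_1,\ldots,H_N)\in(0,1)^N$, and let $B_0^H$ be the centered Gaussian field on $\mathbb R_+^N$ with

$$
\mathbb E[B_0^H(s)B_0^H(t)]=\prod_{\ell=1}^N\frac12\big(s_\ell^{2H_\ell}+t_\ell^{2H_\ell}-|s_\ell-t_\ell|^{2H_\ell}\big).\tag{1.1}
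$$

The $(N,d)$-fractional Brownian sheet $B^H$ is the $\mathbb R^d$-valued field whose coordinates are independent copies of $B_0^H$. We work with its continuous version and put $Q=\sum_{\ell=1}^N H_\ell^{-1}$.

Xiao and Zhang [16] showed that $B^H$ has square-integrable local times exactly when $d<Q$, and conjectured that this condition also gives joint continuity. Ehm [6] had already treated the Brownian sheet. The conjecture was proved by Ayache, Wu and Xiao [1, Theorem 3.1]. Their proof uses a decomposition of the fractional Liouville sheet, the sectorial local nondeterminism of [13], and a Gaussian identity of Cuzick and DuPreez [4]. These are combined, through the generalized Hölder inequality, into moment bounds for the increments of the local times, to which Kolmogorov's criterion is applied.

The theorem has since been extended to multifractional and stable sheets [12, 5] and to general anisotropic Gaussian fields [15, 14]. These extensions also rest on local nondeterminism and on moment bounds for increments. Sharper bounds, under a form of nondeterminism that sheets lack when $N\ge2$, are given in [11]. For regularity in Bessel potential spaces by stochastic sewing, see [2].

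Our purpose is to prove the theorem of [1] directly from (1.1); see Theorem 3.1. The proof has three steps.

1. We regard a linear combination of values of $B^H$ as a step function and test it against the indicator of a box. This bounds its variance from below.
2. We integrate the characteristic function in time. Direction $\ell$ contributes the power $1/H_\ell$ of a weight on frequency space, and these powers add up to $Q$.
3. We split the Fourier inversion integral into dyadic pieces and show that their sum converges locally uniformly. This gives existence and joint continuity together.

No conditional variances, covariance determinants or moments of increments of the local times are needed, and none of the results just cited is used.

Several of the ideas are borrowed. The Fourier method is Berman's, and (2.5) below is a form of his local nondeterminism [3]. The closest earlier inequalities are [1, Lemma 2.2] and [12, Proposition 2.5 and Lemma 2.6], both obtained through Liouville sheets. Bounding a variance from below with a test function in the spectral domain goes back to Kahane [9, Chapter 18], and was applied to fractional Brownian sheets in [13]. Ordering each time coordinate and passing to partial sums of the frequencies follows the treatment of fields with independent increments in [6, 10]. Combining high moments with a fine net is also a device of Kahane [9]. What we add is the choice of test function, which yields the partial sums at once, and the reduction of the whole theorem to one convergent integral, (2.4).

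Section 2 contains the two Gaussian estimates, and Section 3 completes the proof. Section 4, which is not needed for the main theorem, derives Hölder conditions and differentiability. We do not track the dependence of constants on the order of the moment, so we do not recover the sharp logarithmic results of [1, Section 4].

Our notation is as follows. We write $[s,t]=\prod_\ell[s_\ell,t_\ell]$, and $\mathcal A$ is the family of compact intervals in $(0,\infty)^N$ with nonempty interior. Lebesgue measure on $\mathbb R^m$ is $\lambda_m$, and $\widehat f(\xi)=\int e^{\mathrm i\langle\xi,s\rangle}f(s)\,ds$. The letter $c$ denotes a positive finite constant that may change from line to line. It may depend on $N,d,H$, the interval $I$ and the exponents $n,\gamma,\theta$, but never on the times, the frequencies, the space variable or the dyadic index $m$.

## 2. Two Gaussian estimates

For $h\in(0,1)$, scaling gives

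$$
\int_{\mathbb R}|e^{\mathrm ir\xi}-1|^2\,|\xi|^{-1-2h}\,d\xi=\kappa_h|r|^{2h},\qquad r\in\mathbb R,\tag{2.1}
$$

with $0<\kappa_h<\infty$. Polarizing, and noting that the imaginary part of the integrand below is odd, we get for $s,t\ge0$

$$
\int_{\mathbb R}(e^{\mathrm is\xi}-1)(e^{-\mathrm it\xi}-1)\,|\xi|^{-1-2h}\,d\xi=\frac{\kappa_h}{2}\big(s^{2h}+t^{2h}-|s-t|^{2h}\big).
$$

Given $\bar u=(u^1,\ldots,u^n)\in(\mathbb R^d)^n$ and $\bar t=(t^1,\ldots,t^n)\in(\mathbb R_+^N)^n$, put

$$
V=V(\bar u,\bar t)=\operatorname{Var}\Big(\sum_{j=1}^n\langle u^j,B^H(t^j)\rangle\Big),\qquad f=\sum_{j=1}^n u^j\,\mathbf 1_{[0,t^j]}.
$$

The Fourier transform of $\mathbf 1_{[0,t]}$ is $\prod_\ell(e^{\mathrm it_\ell\xi_\ell}-1)/(\mathrm i\xi_\ell)$. Hence (1.1) and the independence of the coordinates of $B^H$ give the usual spectral formula

$$
\int_{\mathbb R^N}|\widehat f(\xi)|^2\prod_{\ell=1}^N|\xi_\ell|^{1-2H_\ell}\,d\xi=V\prod_{\ell=1}^N\kappa_{H_\ell}.\tag{2.2}
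$$

**Lemma 2.1.** *Suppose that $f$ equals a constant $v\in\mathbb R^d$ on an open box $J\subset\mathbb R^N$ with side lengths $r_1,\ldots,r_N>0$. Then*

$$
V\ge c_{2,1}\,|v|^2\prod_{\ell=1}^N r_\ell^{2H_\ell},\tag{2.3}
$$

*where $c_{2,1}>0$ depends only on $H$.*

**Proof.** Both sides are sums over the $d$ coordinates, so we may take $d=1$. We have $\int f\,\mathbf 1_J=v\prod_\ell r_\ell$. By Plancherel's theorem and the Cauchy–Schwarz inequality,

$$
\begin{aligned}
(2\pi)^{2N}v^2\prod_{\ell=1}^N r_\ell^2
&=\Big|\int_{\mathbb R^N}\widehat f(\xi)\,\overline{\widehat{\mathbf 1_J}(\xi)}\,d\xi\Big|^2\\
&\le\int_{\mathbb R^N}|\widehat f(\xi)|^2\prod_{\ell=1}^N|\xi_\ell|^{1-2H_\ell}\,d\xi\;\cdot\;\prod_{\ell=1}^N\int_{\mathbb R}|e^{\mathrm ir_\ell\eta}-1|^2|\eta|^{2H_\ell-3}\,d\eta\\
&=V\prod_{\ell=1}^N\kappa_{H_\ell}\,\kappa_{1-H_\ell}\,r_\ell^{2-2H_\ell}.
\end{aligned}
$$

The last line uses (2.2), and (2.1) with $h=1-H_\ell$. Rearranging gives (2.3). □

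The next lemma is where the condition $d<Q$ enters.

**Lemma 2.2.** *Let $I=[a,b]\in\mathcal A$, $n\ge1$ and $0<\gamma<(Q-d)/2$. Then*

$$
\int_{\mathbb R^{nd}}\prod_{j=1}^n(1+|u^j|)^{\gamma}\int_{I^n}e^{-V(\bar u,\bar t)/2}\,d\bar t\,d\bar u<\infty.\tag{2.4}
$$

**Proof.** For a permutation $\sigma$ of $\{1,\ldots,n\}$, define

$$
v_k^\sigma=\sum_{j=k}^n u^{\sigma(j)},\qquad w_\sigma=\prod_{k=1}^n(1+|v_k^\sigma|).
$$

We first integrate in time. Fix permutations $\sigma_1,\ldots,\sigma_N$, and let $S$ be the set of $\bar t\in I^n$ such that

$$
t_\ell^{\sigma_\ell(1)}<\cdots<t_\ell^{\sigma_\ell(n)}\qquad\text{for every }\ell.
$$

The $(n!)^N$ sets of this form cover $I^n$ up to a null set. On $S$, consider the gaps $r_{\ell,k}=t_\ell^{\sigma_\ell(k)}-t_\ell^{\sigma_\ell(k-1)}\in(0,b_\ell]$, where $t_\ell^{\sigma_\ell(0)}:=0$.

Fix $\ell$ and $k$. Let $J$ be the box whose $\ell$th side is $(t_\ell^{\sigma_\ell(k-1)},t_\ell^{\sigma_\ell(k)})$ and whose other sides are $(0,a_{\ell'})$, $\ell'\ne\ell$. This box lies in $[0,t^{\sigma_\ell(j)}]$ when $j\ge k$ and is disjoint from it when $j<k$. Thus $f=v_k^{\sigma_\ell}$ on $J$, and Lemma 2.1 gives $V\ge c\,|v_k^{\sigma_\ell}|^2r_{\ell,k}^{2H_\ell}$. Averaging these $nN$ inequalities yields

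$$
V\ge c\sum_{\ell=1}^N\sum_{k=1}^n|v_k^{\sigma_\ell}|^2\,r_{\ell,k}^{2H_\ell}\qquad\text{on }S.\tag{2.5}
$$

The change of variables $\bar t\mapsto(r_{\ell,k})$ preserves volume. Also, $\int_0^{b_\ell}\exp(-c|v|^2r^{2H_\ell})\,dr$ is at most $b_\ell$ and, by scaling, at most $c|v|^{-1/H_\ell}$. It is therefore at most $c(1+|v|)^{-1/H_\ell}$, and so

$$
\int_S e^{-V/2}\,d\bar t\le c\prod_{\ell=1}^N w_{\sigma_\ell}^{-1/H_\ell}\le c\,\big(\min_\sigma w_\sigma\big)^{-Q}.
$$

Summing over the sets $S$, we obtain

$$
\int_{I^n}e^{-V/2}\,d\bar t\le c\sum_\sigma w_\sigma^{-Q}.\tag{2.6}
$$

We now integrate in frequency. With $v_{n+1}^\sigma:=0$, we have $u^{\sigma(k)}=v_k^\sigma-v_{k+1}^\sigma$, and hence

$$
1+|u^{\sigma(k)}|\le(1+|v_k^\sigma|)(1+|v_{k+1}^\sigma|).
$$

Consequently $\prod_j(1+|u^j|)\le w_\sigma^2$ for every $\sigma$. The map $\bar u\mapsto(v_1^\sigma,\ldots,v_n^\sigma)$ also preserves volume, so by (2.6) the integral in (2.4) is at most

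$$
c\sum_\sigma\int_{\mathbb R^{nd}}w_\sigma^{2\gamma-Q}\,d\bar u=c\,n!\Big(\int_{\mathbb R^d}(1+|v|)^{2\gamma-Q}\,dv\Big)^n.
$$

This is finite because $Q-2\gamma>d$. □

## 3. Joint continuity of the local times

For a Borel set $T\subset\mathbb R_+^N$, let $\mu_T=\lambda_N\{s\in T:B^H(s)\in\cdot\,\}$ be the occupation measure. A density $L(\cdot,T)$ of $\mu_T$ with respect to $\lambda_d$ is called a *local time* on $T$; see [7]. The local time is *jointly continuous* on $I=[a,b]$ if the densities can be chosen so that $(x,t)\mapsto L(x,[a,t])$ is continuous on $\mathbb R^d\times I$.

**Theorem 3.1** (Ayache, Wu and Xiao [1])**.** *Let $B^H$ be an $(N,d)$-fractional Brownian sheet with index $H\in(0,1)^N$, and suppose that $d<\sum_{\ell=1}^N H_\ell^{-1}$. Then, almost surely, $B^H$ has a jointly continuous local time on every $I\in\mathcal A$.*

Assume from now on that $d<Q$, and fix $I=[a,b]\in\mathcal A$. Partition $\mathbb R^d$ into the sets $A_0=\{|u|<1\}$ and $A_m=\{2^{m-1}\le|u|<2^m\}$, $m\ge1$. The corresponding pieces of the Fourier inversion integral for $\mu_{[a,t]}$ are

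$$
D_m(x,t)=\frac1{(2\pi)^d}\int_{A_m}\int_{[a,t]}e^{\mathrm i\langle u,B^H(s)-x\rangle}\,ds\,du,\qquad (x,t)\in\mathbb R^d\times I.\tag{3.1}
$$

They are real-valued because $A_m=-A_m$. On $A_m$ we have $|u|<2^m$. Moreover, $\lambda_d(A_m)\le c\,2^{md}$, and the symmetric difference of $[a,t]$ and $[a,t']$ has measure at most $c|t-t'|$. Hence, for every sample path,

$$
|D_m(x,t)-D_m(x',t')|\le c\,2^{md}\big(2^m|x-x'|+|t-t'|\big).\tag{3.2}
$$

**Lemma 3.2.** *Let $0<\theta<(Q-d)/2$. There is an almost surely finite random variable $K$ such that*

$$
|D_m(x,t)|\le K\,2^{-m\theta}\qquad\text{for all }m\ge0,\ |x|\le m,\ t\in I.\tag{3.3}
$$

**Proof.** Fix $\gamma$ with $\theta<\gamma<(Q-d)/2$, and let $n$ be a positive even integer. Write $D_m(x,t)^n$ as a multiple integral and take expectations, using

$$
\mathbb E\exp\Big(\mathrm i\sum_{j=1}^n\langle u^j,B^H(t^j)\rangle\Big)=e^{-V(\bar u,\bar t)/2}.
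$$

Fubini's theorem applies because the integrand and the domain are bounded. Since $1+|u|\ge2^{m-1}$ on $A_m$, Lemma 2.2 gives

$$
\mathbb E\big[D_m(x,t)^n\big]\le\int_{A_m^n}\int_{I^n}e^{-V/2}\,d\bar t\,d\bar u\le c\,2^{-mn\gamma},\tag{3.4}
$$

uniformly in $x$ and $t$.

Let $G_m$ be a deterministic $2^{-m(d+1+\theta)}$-net of $\{|x|\le m\}\times I$ with at most $c\,2^{mp}$ points, where $p=d+(d+N)(d+1+\theta)$. As $p$ does not depend on $n$, we can choose $n$ with $n(\gamma-\theta)>p$. By (3.4), the nonnegative random variable

$$
Z=\sum_{m\ge0}\ \sum_{(x,t)\in G_m}\big(2^{m\theta}D_m(x,t)\big)^n
$$

has finite expectation. On $G_m$ we have $|D_m|\le Z^{1/n}2^{-m\theta}$. By (3.2), moving from any point of $\{|x|\le m\}\times I$ to the nearest point of $G_m$ changes $D_m$ by at most $c\,2^{-m\theta}$. Thus (3.3) holds with $K=Z^{1/n}+c$. □

**Proof of Theorem 3.1.** Fix $\theta$ as in Lemma 3.2 and a sample path for which $K<\infty$. The series

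$$
L(x,[a,t]):=\sum_{m\ge0}D_m(x,t)\tag{3.5}
$$

has continuous terms and converges uniformly on compact subsets of $\mathbb R^d\times I$. Its sum is therefore continuous.

For every $t\in I$ and $g\in C_c^\infty(\mathbb R^d)$, Fubini's theorem and Fourier inversion give

$$
\begin{aligned}
\int_{\mathbb R^d}g(x)L(x,[a,t])\,dx
&=\lim_{M\to\infty}\int_{[a,t]}\frac1{(2\pi)^d}\int_{|u|<2^M}\widehat g(-u)\,e^{\mathrm i\langle u,B^H(s)\rangle}\,du\,ds\\
&=\int_{[a,t]}g(B^H(s))\,ds,
\end{aligned}
$$

where the limit is justified by $\widehat g\in L^1$. Hence $L(\cdot,[a,t])$ is a density of $\mu_{[a,t]}$, and the local time is jointly continuous on $I$.

Finally, for $[s,t]\subset I$, inclusion–exclusion expresses a density of $\mu_{[s,t]}$ as the alternating sum of $L(\cdot,[a,z])$ over the $2^N$ vertices $z$ of $[s,t]$. This sum is continuous in $(x,s,t)$. Taking $I=[1/k,k]^N$ for $k=2,3,\ldots$ gives a single null set outside which the conclusion holds for all intervals in $\mathcal A$. □

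## 4. Hölder conditions and differentiability

The rate of convergence in (3.5) gives further regularity. For a multi-index $\alpha$, we write $|\alpha|$ for its order.

**Theorem 4.1.** *Assume that $d<Q$, and let $I=[a,b]\in\mathcal A$.*

(i) *Let $\alpha$ be a multi-index and $\beta\in(0,1)$, with $|\alpha|+\beta<(Q-d)/2$. Almost surely, $\partial_x^\alpha L(x,[a,t])$ exists, is jointly continuous, and is $\beta$-Hölder in $x$, uniformly in $t\in I$.*

(ii) *Let $0<\eta<(Q-d)/(Q+d)$. Almost surely, $L(x,[a,t])$ is $\eta$-Hölder in $t$, uniformly in $x\in\mathbb R^d$.*

**Proof.** The local time vanishes for $|x|>\max_I|B^H|$, so we may restrict $x$ to a ball. After enlarging $K$, the bound (3.3) holds on this ball for all $m$. Below, $K$ denotes a finite random constant that may change from line to line.

(i) Choose $\theta$ with $|\alpha|+\beta<\theta<(Q-d)/2$. For any multi-index $\nu$, the real-valued function $2^{-m|\nu|}\partial_x^\nu D_m$ is obtained by inserting the factor $(-\mathrm i2^{-m}u)^\nu$ in (3.1). This factor has modulus at most one on $A_m$, so (3.2) and (3.4) remain valid, and hence so does Lemma 3.2. Thus

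$$
|\partial_x^\nu D_m|\le K\,2^{m(|\nu|-\theta)}\qquad\text{for }|\nu|\le|\alpha|+1.
$$

The series (3.5) may therefore be differentiated term by term up to order $|\alpha|$, with continuous sums. By the mean value theorem,

$$
|\partial_x^\alpha D_m(x,t)-\partial_x^\alpha D_m(y,t)|\le K\,2^{m(|\alpha|-\theta)}\min\{1,2^m|x-y|\}\le K\,2^{m(|\alpha|+\beta-\theta)}|x-y|^\beta.
$$

Summing over $m$ proves (i).

(ii) Choose $\theta<(Q-d)/2$ with $\theta(1-\eta)>d\eta$. By (3.2) and (3.3),

$$
|D_m(x,t)-D_m(x,s)|\le K\min\{2^{-m\theta},2^{md}|t-s|\}\le K\,2^{-m(\theta(1-\eta)-d\eta)}|t-s|^\eta,
$$

which is again summable in $m$. □

**Remark 4.2.** The spatial exponents covered by [1, Lemma 3.10] are those below $\min\{1,\alpha_\tau/(2\tau)\}$, where $1\le\tau\le N$ and $\alpha_\tau=\sum_{\ell\le\tau}H_\ell^{-1}-d\le Q-d$. Part (i) includes this range. For earlier differentiability results of the same kind for other fields, see [6, 8]. The exponent in (ii) is not optimal.
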